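\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainth}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RS}{\mathcal{R}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\depth}{\mathsf{dp}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\mul}{\mathsf{mul}}
\newcommand{\rcn}{\mathsf{rc}^{\mathsf{n}}_{\RS}}
\newcommand{\gsq}{>_{\mathsf{pop}}}
\newcommand{\geqsq}{\geqslant_{\mathsf{pop}}}
\newcommand{\gpop}{>_{\mathsf{pop}*}}
\newcommand{\geqpop}{\geqslant_{\mathsf{pop}*}}
\newcommand{\prew}{\xrightarrow{\,\mathsf{p}\,}}
\newcommand{\POP}{\textup{POP}$^{*}$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

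\title{Polynomial Path Orders Revisited:\\
A Direct Proof of the Runtime Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avanzini and Moser proved that a finite constructor rewrite system
compatible with the polynomial path order has innermost runtime
polynomial in its normal arguments. We give a short, self-contained
proof. It uses no auxiliary order on sequences and no translation of
terms. Instead we bound the derivation height itself, by induction on
the precedence. The same argument covers systems that are not completely
defined, predicative rewriting, and recursion with parameter
substitution.
\end{abstract}

\section{Introduction}

A termination order often limits the length of the derivations it
admits. For the multiset path order this limit is primitive recursive,
and so says little about the efficiency of a program. The
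\emph{polynomial path order} (\POP\ for short) of Avanzini and
Moser~\cite{AM08} restricts the multiset path order by distinguishing
\emph{normal} from \emph{safe} arguments, in the manner of Bellantoni
and Cook~\cite{BC92}. Constructor systems compatible with \POP\ have
polynomial innermost runtime complexity. This is the result displayed as
the Main Theorem in Moser's habilitation
thesis~\cite[Sections~6.3 and~6.5]{M09}, and it is the result we
reprove. An example shows the idea.

\begin{example}
In the following rules, normal arguments stand before the semicolon.
\begin{align*}
\m{add}(\m{0};y) &\to y &
\m{add}(\m{s}(x);y) &\to \m{s}(\m{add}(x;y))\\
\m{mult}(\m{0},y;) &\to \m{0} &
\m{mult}(\m{s}(x),y;) &\to \m{add}(y;\m{mult}(x,y;))\\
&& \m{cube}(x;) &\to \m{mult}(\m{mult}(x,x;),x;)
\end{align*}
Suppose we know that $\m{mult}$ takes a number of steps polynomial in
the depth of its arguments. To obtain the same for $\m{cube}$, we must
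bound the depth of whatever the inner call of $\m{mult}$ produces. This
needs no further analysis. A rewrite step increases depth by at most a
constant, so the bound on the number of steps already bounds the depth.
\end{example}

Accordingly we prove a single inequality: the derivation height of
$f(\vec a;\vec b)$ is at most a polynomial in the depths and derivation
heights of $\vec a$, plus the sum of the derivation heights of $\vec b$.

The proof in~\cite{AM08,M09} takes a longer route. It defines two
further orders on sequences of terms, approximates them with two
numerical parameters, and bounds their descending chains by adapting an
argument of Arai and Moser~\cite{AM05}. It then embeds rewriting into
these orders through two mutually recursive \emph{predicative
interpretations}. The full proofs of the embedding lemmas are left to a
technical report. The journal version~\cite[Sections~4 and~5]{AM13},
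which treats a more liberal order, also proceeds through interpretations
into an order on sequences. So does the proof for the small polynomial
path order~\cite{AEM12}. We know of no earlier proof of the theorem that
avoids this construction.

Our argument has the following precursors. The shape of the inequality
is that of the bound on output lengths in~\cite{BC92}. Beckmann and
Weiermann~\cite{BW96} bounded derivation lengths for the particular
rewrite system that expresses the Bellantoni--Cook schemes, with safe
arguments evaluated first; see also~\cite{AM04}. Eguchi~\cite{E15}
replaced the order on sequences by a numerical interpretation, for graph
rewrite systems in which recursion is unfolded into infinitely many
rules. Bounded growth per step is used by Buchholz~\cite{B95} and, for
the order on sequences, in~\cite[Lemma~6.4.2]{M09}. Deriving size bounds
from time bounds is also familiar from the analysis of integer
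programs~\cite{BEFFG14}. Finally, our measure $\mu$ combines the depth
of a term with its remaining cost, much as the interpretation
$\mathsf{N}$ of~\cite[Section~6.5]{M09} does symbolically. What we add
is the observation that the actual derivation height can serve as this
cost, so that nothing has to be embedded. No result of these papers is
used below.

Section~\ref{s:prelim} fixes notation and Section~\ref{s:main} states
the theorem. Section~\ref{s:shape} reads off two syntactic properties of
compatible rules, and Section~\ref{s:height} derives the bound from
them. We conclude in Section~\ref{s:concl}.

\section{Preliminaries}\label{s:prelim}

For the basic notions of rewriting see~\cite{BN98}. Throughout, $\RS$ is
a finite term rewrite system (TRS for short) over a signature that may
contain variadic symbols. In a rule $l\to r$, the term $l$ is not a
variable and contains all variables of $r$. The roots of left-hand sides
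form the finite set $\DS$ of \emph{defined} symbols, and the remaining
symbols are \emph{constructors}. A \emph{value} is a term built from
constructors and variables; every value is a normal form. A term
$f(t_1,\dots,t_n)$ is \emph{constructor-based} if all $t_i$ are values,
and $\RS$ is a \emph{constructor TRS} if all its left-hand sides are
constructor-based.

We write $s\rhd t$ if $t$ is a proper subterm of $s$. The size $|t|$ is
the number of symbols in $t$. The \emph{depth} is given by $\depth(x)=0$
for variables and $\depth(f(t_1,\dots,t_n))=1+\max_i\depth(t_i)$, where
$\max\varnothing=0$. Thus $\depth(t)\leq|t|$.

Multisets are written with square brackets. For a relation $\succ$, we
write $M\succ_{\mul}N$ if $N$ arises from $M$ by replacing one or more
elements, each by finitely many (possibly zero) $\succ$-smaller ones.
We write $\succeq$ and $\succeq_{\mul}$ for the reflexive closures of
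$\succ$ and $\succ_{\mul}$. On finite multisets of natural numbers,
$>_{\mul}$ is a strict total order: it compares the decreasingly sorted
lists lexicographically.

\section{Main Result}\label{s:main}

We recall the setting of~\cite[Section~6.3]{M09}. Fix a strict order $>$
on the signature, the \emph{precedence}, in which defined symbols lie
above constructors. Each argument position of each symbol is declared
\emph{normal} or \emph{safe}. All positions of constructors are safe,
and all positions of variadic defined symbols are normal. The notation
$f(\vec a;\vec b)$ lists the normal arguments $\vec a$ before the safe
arguments $\vec b$.

\begin{definition}\label{d:pop}
The relation $\gsq$ is defined inductively. For $s=f(s_1,\dots,s_n)$, we
have $s\gsq t$ if
\begin{enumerate}
\item[(a)] $s_i\geqsq t$ for some $i$, where $i$ is normal or $f$ is a
  constructor, or
\item[(b)] $f\in\DS$, $t=g(t_1,\dots,t_m)$, $f>g$, and $s\gsq t_j$ for
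  all $j$.
\end{enumerate}
The \emph{polynomial path order} $\gpop$ is also defined inductively. We
have $s\gpop t$ if
\begin{enumerate}
\item[(i)] $s\gsq t$, or
\item[(ii)] $s_i\geqpop t$ for some $i$, or
\item[(iii)] $f\in\DS$, $t=g(t_1,\dots,t_m)$, $f>g$, $s\gpop t_{j_0}$
  for some safe position $j_0$, and for each $j\neq j_0$ either
  $s\gsq t_j$, or $j$ is safe and $s\rhd t_j$, or
\item[(iv)] $s=f(\vec u;\vec v)$ and $t=f(\vec a;\vec b)$, where
  $[\vec u]\mathrel{(\gpop)_{\mul}}[\vec a]$ and
  $[\vec v]\mathrel{(\geqpop)_{\mul}}[\vec b]$.
\end{enumerate}
The TRS $\RS$ is \emph{compatible} with $\gpop$ if $l\gpop r$ for all
its rules $l\to r$.
\end{definition}

\begin{definition}
A step $s=C[l\sigma]\to C[r\sigma]=t$ is \emph{innermost} if all
arguments of $l\sigma$ are normal forms. It is \emph{predicative},
written $s\prew t$, if the safe arguments of $l\sigma$ are normal forms.
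The \emph{derivation height} $H(t)\in\N\cup\{\infty\}$ is the supremum
of the lengths of predicative derivations from $t$. The \emph{normal
runtime complexity} $\rcn(m)$ is the supremum of the lengths of
innermost derivations from constructor-based terms $f(\vec u;\vec v)$
with $\sum_i|u_i|\leq m$.
\end{definition}

\begin{mainth}
Let $\RS$ be a finite constructor TRS compatible with $\gpop$. There is
a polynomial $p$ with coefficients in $\N$ such that
\[
  H(f(\vec u;\vec v))\leq p\bigl(\max_i\depth(u_i)\bigr)
\]
for all symbols $f$ and all values $\vec u,\vec v$. In particular,
$\rcn(m)\leq p(m)$ for all $m$.
\end{mainth}

The Main Theorem of~\cite{M09} is the last assertion, under the
additional hypothesis that $\RS$ is completely defined, that is, that
ground normal forms are values. The statement above also contains
Corollaries~6.3.1 and~6.3.2 of~\cite{M09}, which remove this hypothesis
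and pass to predicative rewriting.

\section{The Shape of Compatible Rules}\label{s:shape}

A \emph{ranking} assigns to each function symbol $f$ a number
$\rk(f)\in\N$, which is $0$ exactly for the constructors.

\begin{definition}\label{d:tiered}
Fix a ranking and a left-hand side $l=f(\vec u;\vec v)$. A term is
\emph{low} if its function symbols have rank less than $\rk(f)$ and its
variables occur in $\vec u$. A \emph{recursive call} is an occurrence of
a subterm whose root is a function symbol of rank at least $\rk(f)$. A
term $t$ is \emph{tiered} (for $l$) if
\begin{enumerate}
\item[(T1)] all normal arguments of all subterms of $t$ are low, and
\item[(T2)] $t$ contains at most one recursive call, and such a call
  $g(\vec a;\vec b)$ satisfies $\rk(g)=\rk(f)$ and
  $[\vec u]\rhd_{\mul}[\vec a]$.
\end{enumerate}
A constructor TRS is \emph{tiered} if there is a ranking such that $r$
is tiered for $l$ in every rule $l\to r$.
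\end{definition}

\begin{lemma}\label{l:shape}
A finite constructor TRS compatible with $\gpop$ is tiered.
\end{lemma}

\begin{proof}
For $f\in\DS$ put $\rk(f)=1+\max\{\rk(g)\mid g\in\DS,\ f>g\}$. Then
$f\in\DS$ and $f>g$ imply $\rk(f)>\rk(g)$.

If $u$ is a value and $u\gsq t$ or $u\gpop t$, then $u\rhd t$. This
follows by induction on $u$, because clauses~(b) and~(iii) require a
defined root and clause~(iv) requires a normal argument. Now fix a
left-hand side $l=f(\vec u;\vec v)$. If $l\gsq t$, then $t$ is low:
clause~(a) yields subterms of the values $\vec u$, and clause~(b) puts a
symbol of smaller rank on top of low terms. Note also that low terms and
values are tiered and contain no recursive call.

We show by induction on $t$ that $l\gpop t$ implies that $t$ is tiered.
In case~(i) the term $t$ is low, and in case~(ii) it is a value. In
case~(iii) the root of $t$ has smaller rank than $f$, and the safe
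argument $t_{j_0}$ is tiered by induction. Every other argument is low,
or is a value in a safe position. Hence $t$ is tiered. In case~(iv) each
argument of $t$ is a subterm of an argument of $l$, and so is a value.
Thus $t$ itself is the only recursive call. Moreover
$[\vec u]\rhd_{\mul}[\vec a]$, which also shows that the terms $\vec a$
are low.
\end{proof}

\section{Bounding the Derivation Height}\label{s:height}

Let $\RS$ be a finite tiered TRS. Fix an integer $K\geq1$ that exceeds
the size of both sides of every rule, and put
\[
  \mu(t)=\depth(t)+K\cdot H(t).
\]

\begin{lemma}\label{l:mu}
Let $\mu(s)$ be finite. If $s\rhd t$ or $s\prew t$, then
$\mu(s)>\mu(t)$.
\end{lemma}

\begin{proof}
Passing to a proper subterm decreases the depth and does not increase
$H$, since $\prew$ is closed under contexts. A step
$C[l\sigma]\prew C[r\sigma]$ decreases $H$ by at least $1$. It increases
the depth by at most $\depth(r)<K$, since the variables of $r$ occur in
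$l$ and hence $\depth(r\sigma)\leq\depth(r)+\depth(l\sigma)$.
\end{proof}

\begin{lemma}\label{l:main}
For each $k\in\N$ there is a polynomial $P_k$ with coefficients in $\N$
such that
\[
  H(f(\vec a;\vec b))\leq P_k(n)+\sum_j H(b_j)
\]
whenever $n\in\N$, $\rk(f)\leq k$, the term $f(\vec a;\vec b)$ has at
most $K$ arguments, and $\mu(a_i)\leq n$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $f$ is a constructor, all steps take place
inside the safe arguments, so $P_0=0$ will do. Let $k>0$, fix $n$, and
define
\[
  q_0=n,\qquad q_{d+1}=P_{k-1}(n+K+Kq_d)+Kq_d,\qquad Q=q_K+1.
\]
These are polynomials in $n$ with coefficients in $\N$, and
$q_0\leq q_1\leq\cdots$.

Let $S$ be the set of terms $s=f(\vec a;\vec b)$ as in the lemma for
which $\rk(f)=k$ and $\beta(s)=\sum_jH(b_j)$ is finite. There are at
most $(n+2)^K$ multisets of at most $K$ numbers from $\{0,\dots,n\}$.
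Number them $1,2,\dots$ in increasing multiset order, and let $\rho(s)$
be the number given to $[\mu(a_1),\mu(a_2),\dots]$. We prove
\begin{equation}\label{e:inv}
  H(s)\leq Q\cdot\rho(s)+\beta(s)\qquad\text{for all $s\in S$.}
\end{equation}
The lemma then holds with $P_k=P_{k-1}+Q\cdot(n+2)^K$, as its assertion
is trivial when the sum is infinite.

To prove~\eqref{e:inv} we use lexicographic induction on
$(\rho(s),\beta(s))$. It suffices to show that
$H(s')<Q\cdot\rho(s)+\beta(s)$ for every step $s\prew s'$.

\medskip\noindent
\textsc{Case} \emph{the step is below the root.} By Lemma~\ref{l:mu}, a
step in a normal argument decreases $\rho$ and leaves $\beta$ unchanged.
A step in a safe argument decreases $\beta$ and leaves $\rho$ unchanged.
Either way $s'\in S$, and~\eqref{e:inv} for $s'$ gives the required
bound.

\medskip\noindent
\textsc{Case} \emph{the step is at the root.} Let $s=l\sigma$ and
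$s'=r\sigma$, where $l=f(\vec u;\vec v)$. If a variable $x$ occurs in
$\vec u$, then $\mu(x\sigma)\leq n$ by Lemma~\ref{l:mu}. If it occurs in
$\vec v$, then $H(x\sigma)=0$, because the step is predicative. Put
$B=Q\cdot(\rho(s)-1)$. For a subterm $t$ of $r$, let $c(t)\in\{0,1\}$ be
the number of recursive calls in $t$. We show by induction on $d$ that
\begin{equation}\label{e:rhs}
  H(t\sigma)\leq q_d+c(t)\cdot B\qquad\text{if $\depth(t)\leq d$.}
\end{equation}
For a variable $t$ we have $H(t\sigma)\leq n\leq q_d$, which also
settles $d=0$. So let $t=g(\vec t\,;\vec w)$ have depth at most $d+1$.
It has at most $K$ arguments.
\begin{itemize}
\item Suppose $\rk(g)<k$. Each $t_i$ is low by~(T1), so
  $\depth(t_i\sigma)\leq n+K$ and, by~\eqref{e:rhs},
  $H(t_i\sigma)\leq q_d$. Thus $\mu(t_i\sigma)\leq n+K+Kq_d$. The lemma
  for $k-1$, together with~\eqref{e:rhs} for the $w_j$, gives
  \[
    H(t\sigma)\leq P_{k-1}(n+K+Kq_d)+\sum_j\bigl(q_d+c(w_j)\cdot B\bigr)
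    \leq q_{d+1}+c(t)\cdot B.
  \]
\item Otherwise $t$ is the recursive call. By~(T2) all $c(w_j)$ are $0$,
  so $\beta(t\sigma)\leq Kq_d$ by~\eqref{e:rhs}. Also $\rk(g)=k$ and
  $[\vec u]\rhd_{\mul}[\vec t\,]$. By Lemma~\ref{l:mu}, the multiset of
  the $\mu(t_i\sigma)$ is therefore smaller than that of the
  $\mu(u_i\sigma)$. Hence $t\sigma\in S$ and $\rho(t\sigma)<\rho(s)$.
  Now~\eqref{e:inv} for $t\sigma$ gives
  $H(t\sigma)\leq B+Kq_d\leq q_{d+1}+B$.
\end{itemize}
This proves~\eqref{e:rhs}. Taking $t=r$ and $d=K$, we obtain
$H(s')\leq q_K+B<Q\cdot\rho(s)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{l:shape}, $\RS$ is tiered. Let $k$ be the largest rank and
put $p=P_k$. Consider $f(\vec u;\vec v)$ with values $\vec u,\vec v$. If
this term has more than $K$ arguments, it is a normal form. Otherwise
Lemma~\ref{l:main} gives the stated bound, since $\mu(u_i)=\depth(u_i)$
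and $H(v_j)=0$. Finally, innermost steps are predicative, $p$ is
monotone, and $\max_i\depth(u_i)\leq\sum_i|u_i|$. Hence
$\rcn(m)\leq p(m)$.
\end{proof}

\begin{remark}
The order was used only in Lemma~\ref{l:shape}, so the bound holds for
every finite tiered TRS. Such systems allow mutual recursion between
symbols of equal rank. They also allow parameter substitution, for
which~\cite{AM13} introduces a separate order. For instance, the rule
\[
  \m{rev}(\m{cons}(x,y);z)\to\m{rev}(y;\m{cons}(x,z))
\]
is tiered, but no instance of Definition~\ref{d:pop} orients it.
\end{remark}

\section{Conclusion}\label{s:concl}

The runtime bound for \POP\ comes down to one product. A call
passes through at most $(n+2)^K$ multisets of measures of its normal
arguments. Each of them accounts for at most $Q$ steps, where $Q$ is
obtained by composing the bound for lower symbols a fixed number of
times. Termination of the derivations in question is not assumed, but
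follows from the bound. We have made no attempt to keep the degree of
$p$ small; tight degrees for a more restrictive order are obtained
in~\cite{AEM12}.

\end{document}
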